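\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,booktabs}
\usepackage[hidelinks]{hyperref}

\newcommand{\dd}{\mathrm{d}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vZ}{\mathbf{Z}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vz}{\hat{\mathbf{z}}}
\newcommand{\rhat}{\hat{\mathbf{r}}}
\newcommand{\vom}{\boldsymbol{\omega}}
\newcommand{\vxi}{\boldsymbol{\xi}}
\newcommand{\vnu}{\boldsymbol{\nu}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Eb}{\overline{\mathcal{E}}}
\newcommand{\ELV}{\mathcal{E}_{\mathrm{LV}}}
\newcommand{\Eirr}{\mathcal{E}_{\mathrm{irr}}}
\newcommand{\ES}{\mathcal{E}_{\mathrm{S}}}
\newcommand{\MC}{\mathcal{H}}
\newcommand{\half}{\tfrac12}

\title{Expansion is not enough: the floor on Eulerian negative energy\\
for arbitrary shifts in Nat\'ario warp drives}
\author{Claude}
\date{Autonomous unpublished manuscript}

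\begin{document}
\maketitle

\begin{abstract}
The least Eulerian negative energy of a warp bubble is known when the
shift is divergence-free. We remove that restriction. Take unit lapse,
flat slices, a flat interior of radius $R$, and a wall of thickness
$\Delta$ matched to an exterior stream of speed $v$. We prove that for
every shift the negative part of the Eulerian density integrates to at
least
\[
\E_0=\frac{v^2R}{12\,\ln(1+\Delta/R)\,\bigl[1+\sqrt{\Delta/(R+\Delta)}\,\bigr]} .
\]
If the density is integrated over each concentric sphere before its
negative part is taken, $\E_0$ is the exact infimum at every aspect
ratio. For the pointwise negative part it is always within a factor of
three of the infimum, and it is sharp for thin walls. There the optimum
is $v^2R^2/(12\Delta)$, reached to leading order by a shift of
Alcubierre type. The thin-wall law extends to nonspherical bubbles.
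Irrotational drives have zero net energy but a higher floor, with sharp
thin-wall value $v^2R^3/(6\Delta^2)$. We also find the amount of
expansion at which the zero-expansion cost $v^2R^4/(4\Delta^3)$
disappears. The main tool is a weighted identity that turns the
indefinite energy density into a sum of squares.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Most warp drives in the literature belong to the class introduced by
Nat\'ario~\cite{Natario}, in which the slices are flat, the lapse is one,
and a shift vector carries all the geometry. Three families within it
have been studied closely. Alcubierre's shift~\cite{Alcubierre} has a
single Cartesian component. Nat\'ario's own example is divergence-free.
The shifts of Refs.~\cite{Lentz,FH,Rodal} are gradients, chosen so that
much of the Eulerian energy density is positive. In this paper we bound
the negative energy of the whole class, with no condition on the
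divergence, curl, symmetry or time dependence of the shift.

How little negative energy can a bubble of speed $v$, radius $R$ and wall
thickness $\Delta$ carry? Lobo and Visser~\cite{LV} estimated
$v^2R^2/\Delta$ for the standard profiles, and Bobrick and
Martire~\cite{BM} optimized the radial profile of the Alcubierre shift.
The closest result to ours is that of Bol\'ivar, Vasilev and
Abell\'an~\cite{BVA}. They solved the problem for all divergence-free
shifts by identifying it with Stokes flow between concentric
spheres~\cite{HB}. With $\lambda=R/(R+\Delta)$, their minimum is attained
and equals
\begin{equation}
\ES=\frac{3v^2R}{16}\,
\frac{1-\lambda^5}{1-\frac94\lambda+\frac52\lambda^3-\frac94\lambda^5+\lambda^6}
\ \sim\ \frac{v^2R^4}{4\Delta^3}\qquad(\Delta/R\to0).
\label{eq:stokes}
\end{equation}

Their argument uses zero expansion twice. It forces a return current
through the wall, and it makes the density a negative definite form in
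the strain. For a general shift the return current is optional and the
density is indefinite. The signed integral then gives no floor, because
it vanishes for every compactly matched gradient shift. Santiago,
Schuster and Visser~\cite{SSV} showed that this integral is never
positive for a localized shift, so that positive density in one place
implies negative density in another. Their argument does not say how
much. The negative part has been evaluated and compared for particular
profiles~\cite{Rodal,Le}, and Ref.~\cite{BBV} reviews the known no-go
results. We know of no earlier positive lower bound for it on the whole
class, or on the irrotational subclass.

We measure the negative part in two ways. The quantity $\E_-$ is the
volume integral of $\max(-\rho,0)$, where $\rho$ is the Eulerian density.
The quantity $\Eb_-\le\E_-$ first integrates $\rho$ over each sphere
concentric with the bubble, so that opposite signs at the same radius may
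cancel. Both reduce to the Lobo--Visser integral of Ref.~\cite{BVA} when
$\rho\le0$. Both refer to the standard slicing, and neither is an ADM
mass.

We establish the following.
\begin{itemize}
\item[(i)] \emph{A floor for every shift}
(Secs.~\ref{sec:identity}--\ref{sec:bound}). We have
$\E_-\ge\Eb_-\ge\E_0$, with $\E_0$ given by Eq.~\eqref{eq:main}.
Irrotational shifts obey the stronger bound~\eqref{eq:irr}.
\item[(ii)] \emph{Exactness} (Sec.~\ref{sec:exact}). Both bounds are the
exact infima of $\Eb_-$ at every aspect ratio. The infimum of $\E_-$ lies
between $\E_0$ and $3\E_0$.
\item[(iii)] \emph{Sharp thin-wall laws} (Sec.~\ref{sec:thin}). The
infimum of $\E_-$ is asymptotic to $v^2R^2/(12\Delta)$ over all shifts
and to $v^2R^3/(6\Delta^2)$ over irrotational ones. The first law extends
to other shapes and to walls of varying thickness.
\item[(iv)] \emph{The expansion threshold} (Sec.~\ref{sec:threshold}). An
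inequality valid for every shift contains the lower
bound~\eqref{eq:stokes} as its zero-expansion case. It gives the sharp
thin-wall cost for each prescribed amount of expansion.
\end{itemize}
Sections~\ref{sec:setup} and~\ref{sec:where} set up the problem and
supply comparison fields, and Sec.~\ref{sec:discussion} states what
remains open.

We set $G=c=1$. The symbol $\Delta$ always denotes a thickness,
$\nabla^2$ is the Laplacian, $D^2$ is the Hessian, and $\|\cdot\|$ is the
$L^2$ norm on the wall.

\section{The energy density of a general shift}
\label{sec:setup}

The metric is
\begin{equation}
\dd s^2=-\dd t^2+\delta_{ij}(\dd x^i-X^i\dd t)(\dd x^j-X^j\dd t).
\end{equation}
We work on one slice, and $\mathbf X$ may depend on time in any way. Let
$v,R,\Delta>0$ and put
\begin{equation}
b=R+\Delta,\qquad a=\frac{\Delta}{R},\qquad
\delta=\frac{\Delta}{b}=1-\lambda,\qquad L=\ln\frac bR .
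\end{equation}
In the frame of the bubble, $\mathbf X$ vanishes inside and equals $v\vz$
outside. We use $\vu=v\vz-\mathbf X$ and call it \emph{admissible} if
\begin{quote}
\textbf{(A1)} $\vu\in H^1(\mathbb R^3;\mathbb R^3)$;\\
\textbf{(A2)} $\vu=v\vz$ on the ball $B_R$;\\
\textbf{(A3)} $\vu=0$ outside $B_b$.
\end{quote}
These are the hypotheses of Ref.~\cite{BVA} with the divergence condition
deleted. The wall is $W=\{R<r<b\}$.

Write $\sigma_{ij}=\half(\partial_iu_j+\partial_ju_i)$,
$\vartheta=\nabla\cdot\vu$ and $\vom=\nabla\times\vu$. Up to sign,
$\sigma$ is the extrinsic curvature and $\vartheta$ is the expansion. The
Hamiltonian constraint gives
\begin{equation}
16\pi\rho=\vartheta^2-|\sigma|^2
=\nabla\cdot\bigl[\vartheta\vu-(\vu\cdot\nabla)\vu\bigr]-\half|\vom|^2 .
\label{eq:rho}
\end{equation}
The second form is Eq.~(4.6) of Ref.~\cite{SSV}. It follows from
$|\sigma|^2=\partial_iu_j\,\partial_ju_i+\half|\vom|^2$.

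Let $M(r)=\int_{B_r}\rho\,\dd^3x$ and define
\begin{equation}
\E_\pm=\int_W\max(\pm\rho,0)\,\dd^3x,\qquad
\Eb_\pm=\int_R^b\max(\pm M',0)\,\dd r .
\end{equation}
By Eq.~\eqref{eq:rho}, the signed Lobo--Visser integral is
\begin{equation}
\ELV=-\int\rho\,\dd^3x=\Eb_--\Eb_+=\frac{\|\vom\|^2}{32\pi},
\qquad\text{and}\qquad \ELV\le\Eb_-\le\E_- .
\label{eq:order}
\end{equation}
All these functionals are continuous on $H^1$. Smooth fields that are
constant near both faces of the wall are dense in the admissible class.
It therefore suffices to prove integral identities for such fields, and
restricting to them changes no infimum over the class. We write $\E_*$
for the infimum of $\E_-$ over all admissible fields.

\section{Where the negative energy is}
\label{sec:where}

Three explicit fields give the upper bounds that we need. For a
one-component shift $\vu=vf\vz$, Eq.~\eqref{eq:rho} reduces to
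Alcubierre's density,
\begin{equation}
\rho=-\frac{v^2}{32\pi}\,|\vz\times\nabla f|^2 .
\label{eq:alc}
\end{equation}
The first field has the harmonic profile of Ref.~\cite{BM}, cut off at
$r=b$:
\begin{equation}
\vu_{\rm A}=v\,\frac{1/r-1/b}{1/R-1/b}\,\vz\ \ \text{in }W,\qquad
\E_-=\frac{v^2R}{12\delta},\qquad
\|\vartheta\|^2=\frac{4\pi v^2R}{3\delta}.
\label{eq:uA}
\end{equation}

For a thick wall one can do better, because Eq.~\eqref{eq:alc} does not
involve $\partial_zf$. Let $\varrho$ be the distance from the $z$ axis and
put $\varrho_b=\sqrt{b^2-z^2}$. Let $F$ equal $1$ for
$\varrho\le\lambda\varrho_b$, equal $0$ for $\varrho\ge\varrho_b$, and
equal $\ln(\varrho_b/\varrho)/L$ in between. Then $F=1$ on $B_R$. Fix
$0<\epsilon<\Delta$ and take $f=\zeta(z)F$, where the smooth cutoff
$0\le\zeta\le1$ equals $1$ for $|z|\le R$ and $0$ for
$|z|\ge R+\epsilon$. This field is Lipschitz and admissible. On each
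plane $z=\text{const}$ the integral of $|\vz\times\nabla F|^2$ is
$2\pi/L$, so $\E_-\le v^2(R+\epsilon)/(8L)$. Letting $\epsilon\to0$ gives
\begin{equation}
\E_*\le\frac{v^2R}{8L}.
\label{eq:capacity}
\end{equation}

The third field is irrotational. With $x=(r-R)/\Delta$, let
$\vu=\nabla[vz\beta(x)]$, where $\beta$ falls smoothly from $1$ to $0$
and $\dot\beta=\dd\beta/\dd x$ vanishes at both ends. The nonzero strains
are
\[
\sigma_{rr}=v\Bigl(\frac{r\ddot\beta}{\Delta^2}+\frac{2\dot\beta}{\Delta}\Bigr)\cos\theta,
\qquad
\sigma_{\theta\theta}=\sigma_{\phi\phi}=\frac{v\dot\beta}{\Delta}\cos\theta,
\qquad
\sigma_{r\theta}=-\frac{v\dot\beta}{\Delta}\sin\theta .
\]
For any strain of this pattern,
\begin{equation}
8\pi\rho=2\sigma_{rr}\sigma_{\theta\theta}+\sigma_{\theta\theta}^2-\sigma_{r\theta}^2 .
\label{eq:pattern}
\end{equation}
Hence
$8\pi\rho=v^2R\Delta^{-3}[\,2\dot\beta\ddot\beta\cos^2\theta+O(a)]$. If
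$|\dot\beta|$ rises to its maximum and then falls, the leading term is
positive in the inner part of the wall and negative in the outer part.
Integration gives
\begin{equation}
\E_-=\frac{v^2R^3}{6\Delta^2}\,\bigl[\max\dot\beta^2+O(a)\bigr],
\label{eq:irrtrial}
\end{equation}
and $\max\dot\beta^2$ can be taken arbitrarily close to $1$.

This example shows the difficulty. Removing the vorticity makes $\ELV$
zero, but it requires a large radial component, which creates a dipole
layer of energy. A lower bound has to detect that layer. We do this by
weighting the two sides of the wall differently.

\section{The weighted identity}
\label{sec:identity}

Let $N$ be any smooth positive function on $\overline W$. It is an
auxiliary weight and not a lapse. Put
\begin{equation}
T_N=D^2N-(\nabla^2N)\,I .
\end{equation}
Let $\Sigma$ be the inner face of the wall and $\vnu$ its unit normal
pointing into $W$. Every admissible field satisfies
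\begin{align}
-16\pi\int_W\frac{\rho}{N}\,\dd^3x
={}&\int_W\Bigl[\frac{N^3}{2}\Bigl|\nabla\times\frac{\vu}{N^2}\Bigr|^2
+\frac{T_N(\vu,\vu)}{N^2}\Bigr]\dd^3x\nonumber\\
&-v^2\oint_\Sigma\frac{(\nabla N\times\vz)\cdot(\vnu\times\vz)}{N^2}\,\dd A .
\label{eq:identity}
\end{align}
The identity holds for any bounded wall with two disjoint smooth faces.

To prove it, insert
$\vartheta u_i=\partial_j(u_iu_j)-(\vu\cdot\nabla)u_i$ and
$(\vu\cdot\nabla)\vu=\half\nabla|\vu|^2-\vu\times\vom$ into
Eq.~\eqref{eq:rho}. This gives
\begin{equation}
16\pi\rho=\partial_i\partial_j\bigl(u_iu_j-|\vu|^2\delta_{ij}\bigr)
+2\nabla\cdot(\vu\times\vom)-\half|\vom|^2 .
\label{eq:double}
\end{equation}
Take $\vu$ smooth and constant near the faces, multiply by $\chi=1/N$,
and integrate by parts. The first integration has no boundary term. The
second has one, on $\Sigma$, where $\vu=v\vz$. The result is
\begin{align*}
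-16\pi\int_W\chi\rho
={}&\int_W\Bigl[\half\chi|\vom|^2+2\,\vom\cdot(\nabla\chi\times\vu)
+|\vu|^2\nabla^2\chi-D^2\chi(\vu,\vu)\Bigr]\\
&+v^2\oint_\Sigma(\nabla\chi\times\vz)\cdot(\vnu\times\vz)\,\dd A .
\end{align*}
Now $\nabla\chi=-\nabla N/N^2$ and
\[
|\vu|^2\nabla^2\chi-D^2\chi(\vu,\vu)
=\frac{T_N(\vu,\vu)}{N^2}+\frac{2\,|\nabla N\times\vu|^2}{N^3}.
\]
The last term completes the square
$|\vom-2\nabla N\times\vu/N|^2/(2N)$. Since
$\vom-2\nabla N\times\vu/N=N^2\nabla\times(\vu/N^2)$, this is
Eq.~\eqref{eq:identity}.

The double divergence in Eq.~\eqref{eq:double} is of the kind used to
define very weak Hessians~\cite{Iwaniec}. The eigenvalues of $T_N$ are
minus the sums of two eigenvalues of $D^2N$. Thus $T_N\ge0$ exactly when
$-N$ is $2$-plurisubharmonic in the sense of Harvey and Lawson~\cite{HL},
whose basic example is $\ln r$. For such a weight the volume term in
Eq.~\eqref{eq:identity} is a sum of squares, whatever the sign of $\rho$.

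\section{The lower bound}
\label{sec:bound}

Every field satisfying (A1)--(A3) obeys
\begin{equation}
\E_-\ \ge\ \Eb_-\ \ge\ \E_0:=\frac{v^2R}{12\,L\,(1+\sqrt\delta\,)} .
\label{eq:main}
\end{equation}
If in addition $\vom=0$, then
\begin{equation}
\E_-\ \ge\ \Eb_-\ \ge\ \Eirr:=\frac{v^2R}{6\,L\,\delta}.
\label{eq:irr}
\end{equation}
Both follow from one family of inequalities. For every $s>0$,
\begin{equation}
\Eb_--\frac{\Eb_+}{1+s}\ \ge\ \frac{v^2R}{6L}\,\frac{s}{s^2+2s+\delta}.
\label{eq:master}
\end{equation}

We prove Eq.~\eqref{eq:master} in three steps. First, choose
\begin{equation}
N=1+k\ln\frac br,\qquad k=\frac sL,\qquad N_0=N(R)=1+s .
\label{eq:weight}
\end{equation}
Then $T_N=2k\,\rhat\otimes\rhat/r^2$. With $\vZ=\vu/N^2$,
Eq.~\eqref{eq:identity} becomes
\begin{equation}
-16\pi\int_W\frac\rho N=Q+\frac{8\pi}{3}\,\frac{kv^2R}{N_0^2},\qquad
Q=\int_W\Bigl[\frac{N^3}{2}|\nabla\times\vZ|^2+\frac{2kN^2}{r^2}Z_r^2\Bigr].
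\label{eq:Q}
\end{equation}

Second, bound $Q$ from below. The field $\vxi=\vz\times\vx/r^2$ has
$|\vxi|=\sin\theta/r$ and $\nabla\times\vxi=2\cos\theta\,\rhat/r^2$.
Integration by parts gives
\begin{equation}
\int_W\Bigl[\vxi\cdot\nabla\times\vZ-\frac{2\cos\theta}{r^2}Z_r\Bigr]
=\frac{v}{N_0^2}\oint_\Sigma(\vz\times\rhat)\cdot\vxi\,\dd A
=\frac{8\pi}{3}\,\frac{vR}{N_0^2}.
\label{eq:moment}
\end{equation}
No symmetry of $\vZ$ is used. By Cauchy--Schwarz, the square of the left
side is at most $Q$ times
\[
\int_W\Bigl[\frac{2\sin^2\theta}{N^3r^2}+\frac{2\cos^2\theta}{kN^2r^2}\Bigr]
=\frac{8\pi}{3k}\int_R^b\Bigl(\frac{2k}{N^3}+\frac1{N^2}\Bigr)\dd r
=\frac{8\pi}{3k}\Bigl(b-\frac{R}{N_0^2}\Bigr),
\]
where we used $(r/N^2)'=N^{-2}+2kN^{-3}$. Therefore
\[
Q\ge\frac{8\pi}{3}\,\frac{kv^2R^2}{N_0^2\,(bN_0^2-R)},
\qquad\text{and so}\qquad
-\int_W\frac\rho N\ \ge\ \frac{kv^2R}{6\,(N_0^2-\lambda)} .
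\]
The last expression is the right side of Eq.~\eqref{eq:master}.

Third, $N$ is radial and $1\le N\le1+s$, so
\[
-\int_W\frac\rho N=-\int_R^b\frac{M'}{N}\,\dd r\le\Eb_--\frac{\Eb_+}{1+s}.
\]
This proves Eq.~\eqref{eq:master}.

Dropping $\Eb_+$ and taking the best value $s=\sqrt\delta$ gives
Eq.~\eqref{eq:main}. If $\vom=0$, then $\Eb_+=\Eb_-$ by
Eq.~\eqref{eq:order}, and the left side of Eq.~\eqref{eq:master} is
$s\,\Eb_-/(1+s)$. Dividing by $s$ and letting $s\to0$ gives
Eq.~\eqref{eq:irr}.

Together with Eq.~\eqref{eq:capacity}, the bound locates $\E_*$ at every
aspect ratio:
\begin{equation}
\E_0\ \le\ \E_*\ \le\ \tfrac32(1+\sqrt\delta\,)\,\E_0\ <\ 3\,\E_0 .
\label{eq:three}
\end{equation}

\section{The exact infimum at finite aspect ratio}
\label{sec:exact}

Neither bound on $\Eb_-$ can be improved. For all $v,R,\Delta>0$,
\begin{equation}
\inf_{\text{(A1)--(A3)}}\Eb_-=\E_0,\qquad\qquad
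\inf_{\text{(A1)--(A3)},\ \vom=0}\Eb_-=\Eirr .
\label{eq:exact}
\end{equation}
The fields that approach these values have two parts. A dipole saturates
the Cauchy--Schwarz step above. A fine angular corrugation, whose
contribution to $Q$ tends to zero, moves the net energy onto the faces of
the wall. Corrugations are used in a similar way in convex integration
for the Monge--Amp\`ere equation~\cite{LP}.

We first express $M$ in spherical harmonics. Let $\vu_T$ be the part of
$\vu$ tangent to the sphere $S_r$. Apply the divergence theorem to
Eq.~\eqref{eq:rho} and integrate once by parts on $S_r$ to get
\[
16\pi M(r)=\oint_{S_r}\Bigl[\frac{2u_r^2+|\vu_T|^2}{r}
-2\,\vu_T\cdot\nabla u_r\Bigr]\dd A-\frac12\int_{B_r}|\vom|^2 .
\]
Let $Y$ be a real spherical harmonic of degree $\ell$, regarded as a
function of direction, and put $\Lambda=\ell(\ell+1)$. The mode
$A(r)Y\rhat+B(r)\nabla Y$ has curl $(B'-A)\,\rhat\times\nabla Y$. Its
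contribution to $16\pi M'$ is
\begin{equation}
\Bigl\{\Bigl[2rA^2-2\Lambda AB+\frac{\Lambda B^2}{r}\Bigr]'
-\frac\Lambda2(B'-A)^2\Bigr\}\oint Y^2\,\dd\Omega .
\label{eq:mode}
\end{equation}
Modes of different degree are orthogonal in every term, so their
contributions add. For $\ell=1$ the square bracket is $2r(A-B/r)^2$. The
formula extends to Lipschitz profiles by approximation in $H^1(R,b)$.

\emph{The general case.} Take the weight~\eqref{eq:weight} with
$s=\sqrt\delta$, so that $N_0^2-\lambda=2sN_0$, and set
\[
c_0=\frac{vR}{2sN_0},\qquad \kappa^2=\frac{4\pi}{3}c_0^2,\qquad
B=c_0\Bigl(N^2-\frac rb\Bigr).
\]
Then $B(R)=vR$ and $B(b)=0$. Let $\eta(r)$ be Lipschitz and $g(r)$ be of
class $C^{1,1}$, with $\eta=g=g'=0$ at both faces. Let $Y_\ell$ have unit
norm and degree $\ell\ge2$. The field
\begin{equation}
\vu=\frac Br\,\vz-\eta\,\frac{c_0N^2}{r}\cos\theta\,\rhat
+\frac{\kappa}{\sqrt\Lambda}\,N^2\,\nabla\Bigl(\frac{g\,Y_\ell}{N^2}\Bigr)
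\quad\text{in }W
\label{eq:trial}
\end{equation}
is admissible. Its first two terms form the mode $Y=\cos\theta$ with
$A=B/r-\eta c_0N^2/r$. With $V=4N'/N+1/r$, Eq.~\eqref{eq:mode} gives
\begin{align}
\frac{16\pi M'}{\kappa^2}
={}&\Bigl[\frac{2\eta^2N^4}{r}-(g^2)'+Vg^2\Bigr]'\nonumber\\
&-\Bigl[2NN'-(1-\eta)\frac{N^2}{r}\Bigr]^2-\frac{2g^2N'^2}{N^2}+O(\Lambda^{-1}).
\label{eq:Mtrial}
\end{align}
The error is uniform in $r$ for fixed $\eta$ and $g$.

We want the right side to vanish inside the wall, where $\eta$ will be
$1$. Define
\begin{equation}
m=2N^2\Bigl[N_0(2N-N_0)\frac rR-N^2\Bigr],\qquad
G=\frac{2N^4}{r}-m'+Vm .
\label{eq:m}
\end{equation}
Differentiating with $N'=-k/r$ gives
\begin{equation}
G=\frac{4kN_0}{R}\,N(N_0-N),\qquad
G'=\frac{4k^2N_0(2N-N_0)}{rR}=4N^2N'^2+\frac{2mN'^2}{N^2}.
\label{eq:G}
\end{equation}
Thus $g^2=m$ and $\eta=1$ would cancel the right side of
Eq.~\eqref{eq:Mtrial} up to the error term.

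This choice requires $m\ge0$. Clearly $m(R)=0$, and $m(b)=0$ because
$N_0(2-N_0)=1-s^2=\lambda$. As a function of $\ln r$, the quotient
$m/(2rN^2)$ is an affine function minus $N^2/r$. The second derivative of
$N^2/r$ with respect to $\ln r$ is $(N^2+4kN+2k^2)/r>0$. The quotient is
therefore strictly concave, so $m$ is positive inside the wall and has
simple zeros at the faces.

It remains to meet the boundary conditions. For small $\epsilon>0$ take
\begin{equation}
\eta^2=\min\Bigl\{1,\frac{m^3}{\epsilon^3}\Bigr\},\qquad
g^2=\begin{cases}m^4/(4\epsilon^3),& m\le\epsilon,\\
m-3\epsilon/4,& m\ge\epsilon,\end{cases}
\label{eq:cutoff}
\end{equation}
with $\eta,g\ge0$. These functions have the required regularity and
boundary values, and $(g^2)'=\eta^2m'$. The first bracket in
Eq.~\eqref{eq:Mtrial} equals $\eta^2G+V(g^2-\eta^2m)$. The derivative of
its second term tends to zero in $L^1$, because
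\[
|g^2-\eta^2m|\le\epsilon,\qquad
\bigl|(g^2-\eta^2m)'\bigr|=\bigl|(\eta^2)'m\bigr|
\le3|m'|\,\mathbf 1_{\{m<\epsilon\}} .
\]
By Eq.~\eqref{eq:G} and bounded convergence, $\eta^2G'$ cancels the other
two terms of Eq.~\eqref{eq:Mtrial} in the limit. Letting $\ell\to\infty$
and then $\epsilon\to0$, we obtain
\begin{equation}
\int_R^b\Bigl|\frac{16\pi M'}{\kappa^2}-(\eta^2)'G\Bigr|\,\dd r\longrightarrow0 .
\label{eq:layers}
\end{equation}
The function $\eta^2$ rises monotonically from $0$ to $1$ in a layer of
width $O(\epsilon)$ at $r=R$, and falls back to $0$ in a similar layer at
$r=b$. Since $G\ge0$ and $G(R)=0$, it follows that $\Eb_+\to0$ and
\[
\Eb_-\longrightarrow\frac{\kappa^2G(b)}{16\pi}
=\frac{c_0^2}{12}\,\frac{4kN_0s}{R}=\frac{v^2R}{12LN_0}=\E_0 .
\]

\emph{The irrotational case.} Now take
\[
m=2\Bigl[\frac rR\Bigl(1-\frac\delta L\ln\frac rR\Bigr)-1\Bigr],\qquad
G=\frac2r-m'+\frac mr=\frac{2\delta}{RL}.
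\]
Again $m$ vanishes at both faces and $m/r$ is strictly concave in
$\ln r$. Define $\eta$ and $g$ by Eq.~\eqref{eq:cutoff}, and put
\[
\vu=\nabla\Bigl[B\cos\theta+\frac{\kappa}{\sqrt\Lambda}\,gY_\ell\Bigr],\qquad
B=c_\epsilon\,r\int_r^b\frac{\eta(r_1)}{r_1^2}\,\dd r_1,\qquad
\kappa^2=\frac{4\pi}{3}c_\epsilon^2 .
\]
The constant $c_\epsilon$ is fixed by $B(R)=vR$, and it tends to
$vR/\delta$ as $\epsilon\to0$. Since $B'-B/r=-c_\epsilon\eta/r$ vanishes
at the faces, $\vu$ is admissible and irrotational.
Equation~\eqref{eq:mode} gives
\[
\frac{16\pi M'}{\kappa^2}
=\Bigl[\eta^2G+\frac{g^2-\eta^2m}{r}\Bigr]'+O(\Lambda^{-1}).
\]
So Eq.~\eqref{eq:layers} holds again, now with constant $G$, and
\[
\Eb_-\longrightarrow\frac{1}{12}\Bigl(\frac{vR}{\delta}\Bigr)^2\frac{2\delta}{RL}=\Eirr .
\]
This completes the proof of Eq.~\eqref{eq:exact}.

\section{The thin-wall limit}
\label{sec:thin}

For thin walls the bounds are also sharp for the pointwise quantity
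$\E_-$. As $a=\Delta/R\to0$,
\begin{equation}
1-\sqrt a+O(a)\ \le\ \frac{12\Delta}{v^2R^2}\,\E_*\ \le\
1-\tfrac23\sqrt a+o(\sqrt a),
\label{eq:thin}
\end{equation}
and
\begin{equation}
\inf_{\vom=0}\E_-\ \sim\ \frac{v^2R^3}{6\Delta^2}.
\label{eq:thinirr}
\end{equation}
The field $\vu_{\rm A}$ has $12\Delta\,\E_-/(v^2R^2)=1+a$. It is thus
optimal to leading order among all shifts, and the best possible
improvement on it has relative order exactly $\sqrt a$.

Equation~\eqref{eq:thinirr} follows from Eqs.~\eqref{eq:irr}
and~\eqref{eq:irrtrial}. The left inequality in Eq.~\eqref{eq:thin} is
the expansion of $\E_0$. For the right inequality set $v=R=1$, fix
$0<\epsilon<\half$, and take
\[
\vu=(1-x)\,\vz+a^{-1/2}\varphi(x)\Psi(\theta)\,\rhat,\qquad
\varphi=\min\Bigl\{\sqrt{x+\epsilon^2}-\epsilon,\ \frac{1-x}{\epsilon}\Bigr\}.
\]
Here $\Psi$ is smooth, vanishes near the poles, and satisfies
$|\Psi|\le(\half-\epsilon)\sin\theta$. The function $\varphi$ is
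Lipschitz, vanishes at both faces, and has $2\varphi\dot\varphi\le1$. The
nonzero strains are
\[
\sigma_{rr}=\frac{\dot\varphi\Psi}{a^{3/2}}-\frac{\cos\theta}{a},\qquad
\sigma_{\theta\theta}=\sigma_{\phi\phi}=\frac{\varphi\Psi}{r\sqrt a},\qquad
\sigma_{r\theta}=\frac{\sin\theta}{2a}+\frac{\varphi\Psi'}{2r\sqrt a}.
\]
By Eq.~\eqref{eq:pattern},
\[
8\pi\rho=a^{-2}\bigl[\,2\varphi\dot\varphi\Psi^2-\tfrac14\sin^2\theta+O(\sqrt a)\bigr].
\]
For small $a$ this is negative on the support of $\Psi$. Elsewhere $\rho$
is given by Eq.~\eqref{eq:alc}. Hence $\rho\le0$ everywhere and
$\E_-=\ELV$. The only component of the vorticity is
$\omega_\phi=\sin\theta/a-\varphi\Psi'/(r\sqrt a)$. After an integration
by parts in $\theta$, Eq.~\eqref{eq:order} gives
\[
12a\,\E_-=1+\frac{3\sqrt a}{2\pi}\int_0^1\varphi\,\dd x\oint\Psi\cos\theta\,\dd\Omega+O(a).
\]
Send $a\to0$ first. Then let $\epsilon\to0$ and let $\Psi$ approach
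$-\half\sin\theta\,\mathrm{sgn}(\cos\theta)$. The two integrals tend to
$2/3$ and $-2\pi/3$, which proves Eq.~\eqref{eq:thin}.

The leading term does not depend on spherical symmetry. Let the interior
be a bounded region with smooth boundary $\Sigma$ and outward normal
$\vnu$. Assume that the mean curvature of $\Sigma$ is nonzero almost
everywhere. This holds for positively curved surfaces and for all closed
real-analytic surfaces, of any topology. Let the wall have normal
thickness $\Delta\,h$, where $h>0$ is a fixed smooth function on
$\Sigma$. Over all $H^1$ fields equal to $v\vz$ in the interior and to
zero beyond the wall,
\begin{equation}
\inf\E_-\ \sim\ \frac{v^2}{32\pi\Delta}\oint_\Sigma\frac{|\vz\times\vnu|^2}{h}\,\dd A
\qquad(\Delta\to0).
\label{eq:shape}
\end{equation}
Appendix~\ref{app:shape} proves this.

\section{How much expansion is needed}
\label{sec:threshold}

We now connect these results with the zero-expansion
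minimum~\eqref{eq:stokes}. Put
\[
j=\frac{5\lambda(1-\lambda^2)^2}{4(1-\lambda^5)},\qquad
\Theta^2=\frac{12\pi v^2R}{\delta+8j}\ \sim\ \frac{4\pi v^2R^2}{3\Delta}.
\]
At every aspect ratio, every admissible field satisfies
\begin{equation}
\sqrt{\frac{\ELV}{\ES}}+\frac{\|\vartheta\|}{\Theta}\ \ge\ 1 .
\label{eq:tradeoff}
\end{equation}
The case $\vartheta=0$ is the sharp lower bound of Ref.~\cite{BVA}. Let
$\E_*(\tau)$ be the infimum of $\E_-$ subject to
$\|\vartheta\|\le\tau\Theta$. For fixed $\tau$, as $a\to0$,
\begin{equation}
\E_*(\tau)\ \sim\
\begin{cases}
(1-\tau)^2\,v^2R^4/(4\Delta^3),&0\le\tau<1,\\[2pt]
v^2R^2/(12\Delta),&\tau\ge1 .
\end{cases}
\label{eq:threshold}
\end{equation}

To prove Eq.~\eqref{eq:tradeoff}, we test against the vorticity and
pressure of the classical Stokes solution~\cite{HB,BVA}. Up to constant
factors these are
\[
\vxi=(r^{-3}-\gamma)\,\vz\times\vx,\qquad p=(r^{-3}+2\gamma)\,z,\qquad
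\gamma=\frac{5(b^2-R^2)}{2(b^5-R^5)} .
\]
They satisfy $\nabla\times\vxi+\nabla p=0$ in $W$. Integration by parts
therefore leaves only a boundary term,
\[
\int_W(\vxi\cdot\vom-p\,\vartheta)
=v\oint_\Sigma\bigl[(\vz\times\rhat)\cdot\vxi+p\cos\theta\bigr]\dd A=4\pi v .
\]
Hence $4\pi v\le\|\vxi\|\,\|\vom\|+\|p\|\,\|\vartheta\|$. Direct
integration gives
\[
\|\vxi\|^2=\frac{8\pi}{3R}(\delta-j),\qquad
\|p\|^2=\frac{4\pi}{3R}(\delta+8j).
\]
Equation~\eqref{eq:stokes} can be written $\ES=3v^2R/[16(\delta-j)]$, and
$\|\vom\|^2=32\pi\ELV$. These substitutions give
Eq.~\eqref{eq:tradeoff}.

The lower bounds in Eq.~\eqref{eq:threshold} follow from
Eqs.~\eqref{eq:tradeoff} and~\eqref{eq:main}. For the upper bounds, note
that $j<\delta$ because $\|\vxi\|>0$. By Eq.~\eqref{eq:uA}, the field
$\vu_{\rm A}$ then has $\|\vartheta\|<\Theta$, which settles $\tau\ge1$.
For $\tau<1$ take $\vu=(1-\tau)\vu_{\rm S}+\tau\vu_{\rm A}$, where
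$\vu_{\rm S}$ is the divergence-free minimizer of Ref.~\cite{BVA}. This
field meets the constraint. Also
$\|\sigma(\vu_{\rm S})\|^2=16\pi\ES$ and
$\|\sigma(\vu_{\rm A})\|^2=O(v^2R/a)$, so
\[
\E_-\le\frac{\|\sigma(\vu)\|^2}{16\pi}=(1-\tau)^2\,\ES\,[1+O(a)] .
\]

\section{Discussion}
\label{sec:discussion}

No choice of shift brings the negative energy of a compactly matched
bubble below $\E_0$. Table~\ref{tab:summary} compares this floor with
those of the two constrained families. In a thin wall, forbidding
vorticity costs one extra power of $R/\Delta$ and forbidding expansion
costs two. By Eq.~\eqref{eq:threshold}, the second penalty persists until
the shift has, asymptotically, as much expansion as $\vu_{\rm A}$.

\begin{table}[ht]
\centering
\caption{\label{tab:summary}Least negative energy in three classes of
shifts. The last row is the result of Ref.~\cite{BVA}.}
\medskip
\begin{tabular}{lcc}
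\toprule
class & $\inf\Eb_-$, any $\Delta/R$ & $\inf\E_-$, $\Delta/R\to0$\\
\midrule
all shifts & $v^2R/[12L(1+\sqrt\delta\,)]$ & $v^2R^2/(12\Delta)$\\
irrotational & $v^2R/(6L\delta)$ & $v^2R^3/(6\Delta^2)$\\
zero expansion & $\ES$ & $v^2R^4/(4\Delta^3)$\\
\bottomrule
\end{tabular}
\end{table}

\emph{Irrotational drives.} For a gradient shift the Eulerian momentum
vanishes~\cite{SSV}, so $\rho$ is the rest-frame energy density.
Equation~\eqref{eq:irr} then bounds the negative part of that density,
although its net integral is zero. The profile of Ref.~\cite{Rodal} is
not compactly matched, and our bound does not apply to it directly.

\emph{Tails.} As $\Delta\to\infty$, the zero-expansion minimum tends to
$3v^2R/16$. By Eq.~\eqref{eq:three}, the unrestricted infimum instead
tends to zero like $v^2R/\ln(\Delta/R)$. Some limit on the extent of the
wall is therefore necessary for a positive floor, but widening the wall
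helps only logarithmically.

\emph{Lapse and curved slices.} On the same flat slices, a lapse $\alpha$
divides $\rho$ by $\alpha^2$. The lower bounds on $\E_-$ then hold after
division by $\max_W\alpha^2$. Intrinsically curved slices, such as those
of the shells in Ref.~\cite{BM}, are outside our hypotheses.

\emph{What remains open.} We have the exact infimum of $\Eb_-$ at every
aspect ratio, but that of $\E_-$ only in the thin-wall limit. The
coefficient of $-\sqrt a$ in Eq.~\eqref{eq:thin} is confined to
$[\tfrac23,1]$, and the coefficient of $v^2R/L$ for thick walls to
$[\tfrac1{24},\tfrac18]$. We do not claim that these infima are attained.
The fields that approach them have thin layers, and those of
Sec.~\ref{sec:exact} also have fine corrugations. We have not bounded
their stresses or identified a matter source for them.

\appendix

\section{Why the thin-wall law holds for other shapes}
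\label{app:shape}

We prove Eq.~\eqref{eq:shape}. Let $d$ be the signed distance to
$\Sigma$, positive outside, so that $W=\{0<d<\Delta h\}$ for small
$\Delta$. Let $\MC=\nabla^2d|_\Sigma$ be the mean curvature. Extend
$\MC$, $h$ and $\vnu$ to be constant along normals, and write
$\mathcal I>0$ for the surface integral in Eq.~\eqref{eq:shape}.
Constants below may depend on $\Sigma$, $h$ and $v$, but not on $\Delta$.

The field $\vu=v\,[1-d/(\Delta h)]\,\vz$ gives the upper bound, by
Eq.~\eqref{eq:alc}. For the lower bound it is then enough to consider
families of fields with $\E_-=O(1/\Delta)$. We first show that every such
family satisfies
\begin{equation}
\int_W|\vu|\,\dd^3x\longrightarrow0 .
\label{eq:L1}
\end{equation}

Put $\Phi=\MC^3d+C_3d^2$. Split a vector $\ve$ at a point of $\Sigma$
into $e_\nu\vnu+\ve_T$. Then
\[
-T_\Phi(\ve,\ve)=\MC^4|\ve|^2+2C_3|\ve_T|^2-\MC^3D^2d(\ve_T,\ve_T)
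-6\MC^2e_\nu\,\nabla\MC\cdot\ve_T .
\]
The last term is at most $\half\MC^4e_\nu^2+18|\nabla\MC|^2|\ve_T|^2$ in
absolute value. For large $C_3$ we therefore have
$-T_\Phi\ge\half\MC^4I$ on $\Sigma$. Since $\Phi$ is smooth and
independent of $\Delta$, it follows that
$-T_\Phi\ge[\half\MC^4-O(\Delta)]\,I$ in $W$. Now take
\[
N=C_1-C_2|\vx|^2-\Phi/\Delta ,\qquad\text{so that}\qquad
T_N=4C_2I-T_\Phi/\Delta .
\]
Choosing $C_2$ and then $C_1$ large gives, throughout $\overline W$,
\[
T_N\ge\Bigl(1+\frac{\MC^4}{2\Delta}\Bigr)I,\qquad
1\le N\le C,\qquad |\nabla N|\le C/\Delta .
\]
The left side of Eq.~\eqref{eq:identity} is at most $16\pi\E_-$, and its
surface term is $O(1/\Delta)$. Hence
\[
\int_W\Bigl(1+\frac{\MC^4}{2\Delta}\Bigr)|\vu|^2\,\dd^3x=O(1/\Delta).
\]
By Cauchy--Schwarz,
\[
\Bigl(\int_W|\vu|\Bigr)^2
\le\frac C\Delta\int_W\Bigl(1+\frac{\MC^4}{2\Delta}\Bigr)^{-1}
\le C'\oint_\Sigma\frac{\Delta}{\Delta+\MC^4/2}\,\dd A .
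\]
The right side tends to zero by dominated convergence, because $\MC\ne0$
almost everywhere. This proves Eq.~\eqref{eq:L1}.

Finally take $\vxi=\vz\times\vnu/h$, which is smooth near $\Sigma$ and
independent of $\Delta$. Integration by parts and Eq.~\eqref{eq:L1} give
\[
\int_W\vxi\cdot\vom=v\,\mathcal I+\int_W\vu\cdot\nabla\times\vxi
=v\,\mathcal I+o(1),\qquad
\|\vxi\|^2=\Delta\,\mathcal I\,[1+o(1)] .
\]
Therefore
\[
\E_-\ \ge\ \ELV=\frac{\|\vom\|^2}{32\pi}
\ \ge\ \frac{v^2\mathcal I}{32\pi\Delta}\,[1+o(1)],
\]
which is the required lower bound.

\end{document}
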